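\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\begin{document}
\title{Pion thermalization and Bose condensation by $\sigma$ decay and regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the kinetic equations for $\sigma$ production by a time-dependent mass, with both the decay $\sigma\to\pi\pi$ and the regeneration $\pi\pi\to\sigma$ retained. For isotropic data of any size and any coupling, the occupation numbers stay bounded at all finite times. Under a weak condition on the entropy, the spectra converge to exact Bose distributions with $\mu_\sigma=2\mu_\pi$. A pion condensate forms, in infinite time, precisely when the limiting entropy is below a critical value. In the scenario proposed for the LHC, with a vacuum $\sigma$ mass of 550 MeV, the pion enhancement ratio obeys $|r_\pi-3|<0.28$ and no condensate forms, whatever the coupling.
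\end{abstract}

\section{Kinetic theory for $\sigma$ production, decay and regeneration}

The excess of soft pions at the LHC has been described by a large pion chemical potential, or even by a condensate \cite{BF}, and its origin is still debated \cite{Ferreira}. Juchnowski, Blaschke, Fischer and Smolyansky \cite{J} proposed a kinetic explanation in three steps: (a) inertial production of $\sigma$ mesons \cite{Filatov}, (b) their decay, and (c) pion rescattering with possible condensation. They integrated (a) and (b) numerically without regeneration, and found an enhancement $r_\pi\approx3$ and a spectrum roughly fitted by a Bose distribution. Later work treated a gluonic initial state numerically \cite{Naz} and rescattering in the relaxation-time approximation \cite{Zub}. Here we treat all three steps, with (c) realized by the resonant process $\pi\pi\to\sigma\to\pi\pi$ contained in the general equations of Ref.~\cite{J}.

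Decays and inverse decays were studied numerically as a source of cold bosons in cosmology \cite{Lasing}. Rigorous results concern other collision terms. Elastic $2\leftrightarrow2$ collisions can produce a condensate in finite time \cite{ST,EV,LL}, while scattering off a heat bath can produce one asymptotically \cite{BSP,EM}. One-species $1\leftrightarrow2$ equations for excitations of an existing condensate are analysed in Refs.~\cite{AGT,CT}. We know of no global regularity or convergence theorem for two massive species. As in Ref.~\cite{EM}, we identify limit states through entropy production. The new difficulty is that a particle nearly at rest reacts only with a vanishingly thin shell of partners.

As in Ref.~\cite{J}, the gas is homogeneous and isotropic, has one pion species, and its equations contain no expansion term. We set $m_\pi=1$, omit the factor $1/2\pi^2$ in densities, and write
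\[
f=f_\pi(t,p),\quad g=f_\sigma(t,P),\quad E=\sqrt{1+p^2}=\cosh y,\quad W=\sqrt{M^2+P^2}=M\cosh\eta,
\]
where $M=m_\sigma(t)$. There are no reactions for $M\le2$. For $M=2\cosh(Y/2)>2$, two pions can fuse if their energies lie in
\[
\cA=\{(E,E'):\ |y-y'|\le Y\le y+y'\}.
\]
In particular, \emph{one pion of every pair has rapidity at least $Y/2$}. The partners of a pion fill the energy window $I(E)$ given by $|y-Y|\le y'\le y+Y$, and the corresponding $\sigma$ mesons have $|y-Y/2|\le\eta\le y+Y/2$. The decay products of a $\sigma$ fill the window $J$ given by $|\eta-Y/2|\le y\le\eta+Y/2$. The lengths are $|I|=2p\sinh Y$ and $|J|=vP$, with $v=\tanh(Y/2)$.

With $f'=f(E')$, $W=E+E'$ and $Q=g(1+f+f')-ff'$, the equations are
\begin{align}
\dot f&=\frac{\kappa}{pE}\int_{I(E)}Q\,dE',\label{f}\\
\dot g&=\Delta\,{\rm Re}\,z+a-\gamma g,\qquad
\dot z=\Delta\,(g+\tfrac12)+(2iW-\gamma)z,\qquad z(t_0)=0,\label{g}
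\end{align}
where $8\pi\kappa>0$ is the constant squared matrix element and
\[
\Delta=\frac{M\dot M}{W^2},\qquad a=\frac{\kappa}{2PW}\int_Jff'\,dE,\qquad
\gamma=\frac{\kappa}{2PW}\int_J(1+f+f')\,dE .
\]
Eliminating the pair correlator $z$ gives the non-Markovian inertial source. We have made three adjustments to the equations printed in Ref.~\cite{J}:
\begin{itemize}
\item The factor $1/2$ for identical pions appears in $a$ and $\gamma$. It is needed for energy conservation.
\item The source carries the standard Bose factor $1+2g$ \cite{Schmidt}.
\item Collisions also damp $z$ (cf.\ Ref.~\cite{HKR}), which keeps $g$ nonnegative.
\end{itemize}

We assume that $M$ is continuous, $M(t_0)\ge1$, and $M$ equals a constant larger than 2 after an arbitrary time $t_f\ge t_0$. On $(t_0,t_f]$ it is $C^1$ with $\dot M>0$, $M^2$ is concave, and $M(t)-M(t_0)\le C\sqrt{t-t_0}$. The mass history of Ref.~\cite{J}, frozen at any late time, is of this kind. The initial data are continuous, with $ce^{-CE}\le f_0\le CE^{-9/2}$ and the same bounds for $g_0$ in terms of $W$. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

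The effective pion number, the energy and the entropy are
\[
N=\int fp^2dp+2\!\int gP^2dP,\quad \cE=\int Efp^2dp+\!\int WgP^2dP,\quad S=\int s(f)p^2dp+\!\int s(g)P^2dP,
\]
with $s(x)=(1+x)\ln(1+x)-x\ln x$. Collisions conserve $N$ and $\cE$.

\section{Results}

\begin{theorem}\label{T1}
Equations (\ref{f})--(\ref{g}) have a unique global solution that is bounded on every finite time interval. For $t\ge t_f$, $N$ and $\cE$ are finite and constant, $S$ is nondecreasing, and $S(t)\ge S(t_0)$.
\end{theorem}

To describe the final state, consider for the final mass and $\mu\le1$ the Bose distributions
\[
f_B=\big[e^{(E-\mu)/T}-1\big]^{-1},\qquad g_B=\big[e^{(W-2\mu)/T}-1\big]^{-1}.
\]
Denote their densities by $N(T,\mu)$, $\cE(T,\mu)$, $S(T,\mu)$, and the values at $\mu=1$ by $N_c(T)$, $\cE_c(T)$, $S_c(T)$. Define $T_N$ by $N_c(T_N)=N$, with $N$ the final number, and put $S_\infty=\lim_{t\to\infty}S(t)$.

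A gas without $\sigma$ mesons whose pions all have $E<M/2$ cannot react at all. By concavity of $s$, its entropy is at most
\[
S_{\rm fr}=V\,s(N/V),\qquad V=\tfrac13(M^2/4-1)^{3/2}.
\]

\begin{theorem}\label{T2}
Suppose $S_\infty>S_{\rm fr}$, which holds if $S(t_0)>S_{\rm fr}$. There is a unique triple $T>0$, $\mu\le1$, $n_0\ge0$ with
\begin{equation}\label{triple}
S(T,\mu)=S_\infty,\qquad N(T,\mu)+n_0=N,\qquad (1-\mu)\,n_0=0 .
\end{equation}
As $t\to\infty$, $g\to g_B$ in $L^1(P^2dP)$, $f\to f_B$ in $L^1(p^2dp)$ outside any neighbourhood of $p=0$, and $fp^2dp\to f_Bp^2dp+n_0\delta_0$ weakly. The condensate $n_0$ is positive if and only if $S_\infty<S_c(T_N)$. In particular:
\begin{itemize}
\item[(i)] if $S(t_0)>S_c(T_N)$, then $\mu<1$ and $n_0=0$;
\item[(ii)] if $\cE<\cE_c(T_N)$, then $\mu=1$ and $n_0>0$.
\end{itemize}
\end{theorem}

Case (ii) does occur. At constant mass, take the state with $\mu=0$ and $T\gg M$, and add sufficiently slow pions until $N=N_c(T)$. Then $S\gtrsim T^3$, whereas $S_{\rm fr}=O(\ln T)$.

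The scenario of Ref.~\cite{J} starts from equal thermal distributions $f_0=g_0$ at $T_0=170$ MeV, with $m_\pi=140$ MeV and
\begin{equation}\label{mass}
M(t)=1+\bar q\sqrt{1-t_0/t},\qquad \bar q=m_\sigma(0)/m_\pi-1,\qquad t_0=9\ {\rm fm}/c .
\end{equation}
Let $n_i$ be the initial pion density. The enhancement ratio, once the remaining $\sigma$ mesons have decayed, is $r_\pi=N/n_i$.

\begin{theorem}\label{T3}
In this scenario take $m_\sigma(0)=550$ MeV, any $t_f\ge250$ fm/$c$ and any $\kappa>0$. Then $|r_\pi-3|<0.28$, and the pions converge to a Bose distribution with $\mu<m_\pi$ and no condensate.
\end{theorem}

\subsection{Inertial production with arbitrary damping}

Write $h=g+\frac12$. The following bound does not depend on the collision rate.

\begin{lemma}\label{L1}
For every $\gamma\ge0$ and every mode $P$,
\[
\Big|\int_{t_0}^t\Delta\,{\rm Re}\,z\,dt'\Big|\le\int_{t_0}^t h\,\ell\,\Delta\,ds,\qquad
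\ell(s)=\frac{M^2\big(s+1/(2W(s))\big)-M^2(s)}{2W^2(s)} .
\]
\end{lemma}

\begin{proof}
Solve for $z$ and exchange the two time integrals. The integral on the left becomes $\int h\Delta\,\mathcal B\,ds$, where
\[
\mathcal B(s)=\int_s^t\Delta(\tau)\,e^{-\int_s^\tau\gamma}\cos\Big(2\int_s^\tau W\Big)d\tau=\int_0^\infty k(\varphi)\cos\varphi\,d\varphi .
\]
Here $\varphi=2\int_s^\tau W$, and $k=(M\dot M/2W^3)e^{-\int_s^\tau\gamma}$ for $\tau<t$ and zero afterwards. Since $M^2$ is concave, $k$ is nonincreasing, so it is a positive superposition of indicator functions of intervals $[0,L]$. From $|\sin L|\le\min(L,1)$ we get $|\mathcal B|\le\int_0^1k\,d\varphi$. The phase reaches 1 within a time $1/(2W(s))$, so the last integral is at most $\ell(s)$.
\end{proof}

\subsection{No condensation in finite time}

\paragraph{Local solution.}
The collision terms are averages over the windows, multiplied by the bounded coefficients $2\kappa\sinh Y/E$ and $\kappa v/2W$. Also $\Delta\le\dot M/M$ is integrable in time. After removing the phase $e^{2i\int W}$ from $z$, the system is therefore locally Lipschitz in the supremum norm. It has a unique continuous solution for as long as it stays bounded.

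In the iteration, solve each equation as a linear equation for its own unknown. This preserves $f\ge0$. It also preserves $h\ge d\ge\frac12$, where $d^2=h^2-|z|^2$, because
\begin{equation}\label{d}
d\,\dot d=h\,(a+\gamma/2)-\gamma d^2 .
\end{equation}
On intervals of boundedness, the exponential lower bounds propagate for $f$ and $d-\frac12$. Concavity of $M^2$ gives $\ell\le CW^{-5/2}$, so the inertial contribution to $g$ is $O(W^{-9/2})$ by Lemma~\ref{L1}. The three energies in a reaction are comparable, so Gronwall's inequality propagates the bounds $f\le CE^{-9/2}$ and $g\le CW^{-9/2}$. These facts justify differentiating $N$, $\cE$ and the entropy.

Since $|z|\le g+\sqrt g$, the Cauchy--Schwarz inequality gives $|\dot N|\le CM\dot M(1+N)$. Thus $N$ is bounded independently of the supremum norms.

\paragraph{Entropy.}
Let $\tilde S$ be $S$ with $s(g)$ replaced by $s(d-\frac12)$, the entropy of a Gaussian mode. Then $\tilde S\le S$, with equality at $t_0$. Put $\mathcal L(x)=\ln[(x+\frac12)/(x-\frac12)]$ and $h_1=\frac12+ff'/(1+f+f')$. Then $Q=(1+f+f')(h-h_1)$ and $\mathcal L(h_1)=\ln[(1+f)(1+f')/ff']$. Equations (\ref{f}) and (\ref{d}) give
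\[
\frac{d\tilde S}{dt}=\frac\kappa2\iint_\cA(1+f+f')\Big[\mathcal L(d)\Big(\frac{hh_1}{d}-d\Big)+(h-h_1)\mathcal L(h_1)\Big]dE\,dE' .
\]
The bracket increases with $h$, and at $h=d$ it equals $(h_1-d)(\mathcal L(d)-\mathcal L(h_1))\ge0$. Hence $S(t)\ge S(t_0)$. This is an instance of Spohn's inequality \cite{Spohn}.

For $t>t_f$ the correlator decouples. With $u=f/(1+f)$ and $w=g/(1+g)$,
\begin{equation}\label{D}
D:=\dot S=\frac\kappa2\iint_\cA Q\ln\frac{w}{uu'}\ \ge\ \frac\kappa2\iint_\cA(1+f)(1+f')(1+g)\,(w-uu')^2 .
\end{equation}

\paragraph{Slow $\sigma$ mesons.}
Suppose the solution ceases to be bounded at a finite time $t_*$. Below threshold $h\le h(t_0)W/W(t_0)$, so $Y_*=Y(t_*)>0$. Choose $t_1<t_*$ with $Y(t_1)\ge7Y_*/8$, and with $t_1\ge t_f$ if $t_*>t_f$. Choose $\varepsilon_0$ such that $\eta\le Y_*/8$ for $P\le\varepsilon_0$.

After $t_1$, the windows of these $\sigma$ mesons lie in $\mathcal J=\{5Y_*/16\le y\le5Y_*/8\}$. All partners of pions in $\mathcal J$ have $y'\ge Y_*/4$, so $\int_If'dE'\le CN$ for them. Since $Q\ge-ff'$,
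\begin{equation}\label{slowloss}
f(t,E)\ge e^{-C(t-s)}f(s,E)\qquad(E\in\mathcal J,\ s\le t).
\end{equation}
At constant mass, (\ref{slowloss}) holds for all $s\ge t_f$, with $Y_*=Y$. We need to control
\[
\phi_\varepsilon(t)=\int_{P<\varepsilon}g\,dW,
\]
which is not bounded by $N$.

\begin{lemma}\label{L2}
(i) If $t_*\le t_f$, then $\phi_{\varepsilon_0}$ is bounded on $[t_1,t_*)$.

(ii) Let $j(t,P)=\int_{J(P)}f\,dE$. For $\varepsilon\le\varepsilon_0$ and any $t_f\le t_1<t_2$ in the interval of existence,
\[
\int_{t_1}^{t_2}\phi_\varepsilon\,dt\le Ce^{-c(t_1-t_f)}+C\int_{t_f}^{t_2}e^{-c(t_1-s)_+}\,j(s,\varepsilon)\,ds .
\]
\end{lemma}

\begin{proof}
(i) Let $\bar f=f(t,\cdot)1_{\mathcal J}$, so that $\int\bar f\,dE\le CN$. By (\ref{slowloss}), $a(s,P)\le CP^{-1}(\bar f*\bar f)(W(s,P))$ for $t_1\le s\le t$. On this interval $\dot W\ge c$, so $\int_{t_1}^ta\,ds\le CN^2/P$. From $\dot h\le\Delta h+a$ we obtain $g\le C/P$, which is integrable against $dW=P\,dP/W$.

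(ii) We have $\gamma=\kappa(vP+2j)/(2PW)$. By (\ref{slowloss}),
\[
\int_s^t\gamma\ge2c(t-s)+c\min(t-s,1)\,j(s,P)/P,
\]
and therefore
\[
\int_{\max(s,t_1)}^{t_2}e^{-\int_s^t\gamma}\,dt\le Ce^{-c(t_1-s)_+}\,P/j(s,P).
\]
Insert this into Duhamel's formula for $\dot g=a-\gamma g$. It remains to bound $\int_{P<\varepsilon}dW\,j(s,P)^{-1}\int_Jff'dE$.

The windows $J(P)$ are nested for $P\le\varepsilon_0$. Let $P(E)$ be the smallest momentum whose window contains $E$. A pair $(E,E')$ belongs to a $\sigma$ with $P\ge\max(P(E),P(E'))$. By symmetry, the integral is at most
\[
2\int_{J(\varepsilon)}dE\,\frac{f(E)}{j(s,P(E))}\int_{P(E')\le P(E)}f(E')\,dE'=2j(s,\varepsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $j\le CN$, the lemma gives $\int_{t_1}^{t_*}dt\int g\,dW<\infty$ in both cases. Let $G(t)$ be the maximum of $g$ over all momenta and of $f$ over $y\ge Y(t_1)/2$.

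If $G$ is attained by a $\sigma$, then $\min(f,f')\le g$ for every pair in its window. Hence $Q\ge g$ and $\dot g\le\Delta(1+G)$. If it is attained by a pion, then $Q=g(1+f)+f'(g-f)\le g(1+G)$. Thus, for almost every $t$,
\[
\frac{d}{dt}\ln(1+G)\le\frac{\dot M}{M}+C\int g\,dW,
\]
and $G$ stays bounded up to $t_*$. The remaining pions have partners bounded by $G$, so they satisfy $\dot f\le CG(1+G+f)$. This contradicts the definition of $t_*$.
\end{proof}

\subsection{Approach to a Bose distribution}

We now prove Theorem \ref{T2}, taking $t\ge t_f$. For every $\lambda>0$ we have $s(x)\le\lambda x-\ln(1-e^{-\lambda})$. Using small constant $\lambda$ on bounded sets and $\lambda=\sqrt E$ in the tail, we see that the entropy densities are uniformly integrable when $N$ and $\cE$ are bounded. So $S$ is bounded, it is continuous under local convergence in measure, and $\int^\infty D\,dt<\infty$.

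Let $\cK$ be the set of $(T,\mu)$ with $S(T,\mu)=S_\infty$, $N(T,\mu)\le N$ and $\cE(T,\mu)\le\cE$. It is compact: along a sequence of parameters that leaves every compact set at bounded energy, the occupations and the entropy tend to zero.

Each Bose state is the unique minimizer of $\cE-TS-\mu N$. Adding the two resulting inequalities for distinct states gives
\begin{equation}\label{mono}
(T-T')(S-S')+(\mu-\mu')(N-N')>0 .
\end{equation}
In particular, $N(T,\mu)$ increases strictly with $\mu$ on $\cK$, and (\ref{triple}) has at most one solution.

\begin{lemma}\label{L3}
If $t_n\to\infty$ and $D(t_n)\to0$, then along a subsequence $(u,w)(t_n)$ converges in $L^2$ on bounded energy intervals to
\[
(u_B,w_B)=\big(e^{-(E-\mu)/T},\,e^{-(W-2\mu)/T}\big),\qquad(T,\mu)\in\cK .
\]
\end{lemma}

\begin{proof}
Take weak limits $u,w$ of the bounded functions $u_n,w_n$. By (\ref{D}), $w_n-u_nu_n'\to0$ in $L^2(\cA)$. Products of functions of separate variables converge weakly, so $w(E+E')=u(E)u(E')$ almost everywhere on $\cA$.

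If $u=0$ for $y>Y/2$, then also $w=0$. Nonnegative functions converging weakly to zero converge locally in measure, so $S_\infty\le S_{\rm fr}$. This is excluded by hypothesis.

Let $(E_0,E_0')$ be an interior point of $\cA$ with $E_0'$ in the essential support of $u$. Integrate $w_n-u_nu_n'$ against a smooth bump $\psi(E')$ near $E_0'$ with $\int\psi u>0$. This expresses $u_n(E)$ as a convolution of $w_n$ with a smooth function, up to an error vanishing in $L^2$. Hence $u$ is smooth near $E_0$, and $u_n\to u$ strongly there.

The point $(E,E)$ is interior when $y>Y/2$. So the open set of interior points at which $u$ is smooth and positive in both arguments is nonempty. On this set, differentiation gives $(\ln u)'(E)=(\ln u)'(E')$. On each component, $\ln u(E)$ and $\ln u(E')$ are therefore affine with the same slope.

At a boundary point of a component inside $\cA$, both arguments lie in the support of $u$. So $u$ is continuous there, and positive by the affine formula. The component is thus the whole interior of $\cA$, which is connected.

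It follows that $u$ is an exponential and that $u_n$, and then $w_n$, converge strongly. The bound $u\le1$ and Fatou's lemma give $0<T<\infty$, $\mu\le1$, and the inequalities defining $\cK$. Continuity of the entropy gives $S(T,\mu)=S_\infty$.
\end{proof}

Consequently, given $\delta$ and $R$, there is $D_0>0$ with the following property. At all late times with $D\le D_0$, the pair $(u,w)$ is within $\delta$ of a Bose pair from $\cK$, in $L^2$ for energies below $R$. We call these times \emph{good}. The other times form a set of finite measure.

\begin{lemma}\label{L4}
Fix $\theta>0$ and compact ranges of $E$ in $(1,\infty)$ and of $W$ in $(M,\infty)$. For small $\delta$ and large $R$, at good times and on these ranges,
\[
\int_{|u-u_B|>\theta}(1+f)\,dE+\int_{|w-w_B|>\theta}(1+g)\,dW\le CD .
\]
\end{lemma}

\begin{proof}
At fixed $E$,
\[
\|w-u(E)u'\|_{L^2(I)}\ge|u(E)-u_B(E)|\,\|u_B\|_{L^2(I)}-2\delta .
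\]
At fixed $W$,
\[
\|w(W)-uu'\|_{L^2(J)}\ge|w(W)-w_B(W)|\,|J|^{1/2}-2\delta .
\]
Both are bounded below on the sets in question. Now use (\ref{D}).
\end{proof}

In particular, for a fixed large $K_0$ we have $\int_{\mathcal J,\,f>K_0}f\,dE\le CD$ at all late times. (When $D>D_0$ this follows from the bound on $N$.) Thus $j(s,\varepsilon)\le C\varepsilon+CD(s)$, and Lemma \ref{L2}(ii) gives
\begin{equation}\label{phi}
\int_{t_1}^{t_2}\phi_\varepsilon\,dt\le C_2\,\varepsilon\,(1+t_2-t_1)+o(1)\qquad(t_1\to\infty),
\end{equation}
uniformly in $t_2$, with $C_2$ independent of $\varepsilon$.

\begin{lemma}\label{L5}
The function $g$, and the function $f$ on $y\ge Y/2$, are bounded uniformly in time.
\end{lemma}

\begin{proof}
Let $H$ be their supremum on $[t_f,t_2]$, and $H_0$ their supremum at $t_f$. All constants below are independent of $t_2$.

\emph{High energies.} Consider a pion with $y\ge y_R\ge2Y$, and put $n_I=\int_{I(E)}f'dE'\le C\cE/E^3$. Every $\sigma$ that reacts with it has $J\subset I(E)$ and $|J|\ge cE$. Choose $y_R$ so large that $n_I/|J|\le1/100$. For these $\sigma$ mesons,
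\[
\dot g\le\frac{\kappa v}{2W}\Big(\frac1{|J|}\int_Jff'\,dE-g\Big),\qquad\text{so}\qquad g\le G_1:=H_0+H/100 .
\]
The same inequality shows that $\Lambda=\int_{I(E)}(2W/\kappa v)\,g\,dE'$ satisfies
\[
\dot\Lambda\le\frac{n_I^2}{\min|J|}-\int_Ig\,dE'\le\frac{n_I}2-\int_Ig\,dE' .
\]
Whenever $f\ge2G_1+1$, we also have
\[
\partial_t\ln(1+f)\le\frac{\kappa}{pE}\Big(\int_Ig\,dE'-\frac{n_I}2\Big).
\]
So $\ln(1+f)+\kappa\Lambda/(pE)$ cannot increase at such times. For large $y_R$ we have $0\le\kappa\Lambda/(pE)\le C\cE/E^4\le\ln2$. Therefore $f\le4G_1+3$ for $y\ge y_R$.

\emph{Intermediate energies.} Let $G(t)$ be the maximum of $g$ over $\eta\le y_R+Y/2$ and of $f$ over $Y/2\le y\le y_R$. Suppose $G>L:=\max(4G_1+3,L_1)$, with $L_1$ a large constant.

If the maximum is attained by a $\sigma$, then $Q\ge g$ as before, and $\dot g\le-cg$. If it is attained by a pion, then $g\le f$ throughout its window, and for any $K$
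\[
\partial_t\ln(1+f)\le\frac{\kappa}{pE}\int_I\Big[g+K\,\frac{1+g}{1+G}-\min(f',K)\Big]dE' .
\]
Take $K>\sup_\cK g_B$. Since $E>\mu$, we have $g_B(E+E')<\min(f_B(E'),K)$. Hence, for $L_1\ge K$ large, the right side evaluated on Bose states is negative, uniformly over $\cK$ and $Y/2\le y\le y_R$.

At good times, $\min(f',K)$ may be replaced by its Bose value with an arbitrarily small error. By Lemma \ref{L4}, the same holds for $g$ on $P\ge\varepsilon$. The region $P<\varepsilon$ adds at most a multiple of $\phi_\varepsilon$. Thus, while $G>L$,
\[
\frac d{dt}\ln(1+G)\le-c_1+C_1\phi_\varepsilon+C_\varepsilon\,1_{\{t\text{ not good}\}},
\]
with $c_1$ and $C_1$ independent of $\varepsilon$.

Choose $\varepsilon$ with $C_1C_2\varepsilon\le\min(c_1,1/4)$. By (\ref{phi}), there is a time $t_3$ after which the integral of the right side over any interval is less than $\ln2$. Hence $1+G\le2\,[1+\max(L,G(t_3))]$ on $[t_3,t_2]$. Together with the high-energy bound this gives $H\le C+8H/100$.
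\end{proof}

Lemma \ref{L5} has two immediate consequences:
\begin{equation}\label{lip}
|\partial_t\ln(1+f)|\le C\quad(y\le Y/2),\qquad\quad \|\dot f\|_{L^1(p^2dp)}+\|\dot g\|_{L^1(P^2dP)}\le C .
\end{equation}
The second follows from $|Q|\le g+C(f+f')$.

Lemmas \ref{L4} and \ref{L5} and the energy bound also strengthen Lemma \ref{L3}. Along its subsequence, $g\to g_B$ in $L^1$, and $f\to f_B$ in $L^1$ away from $p=0$. The missing number $N-N(T,\mu)$ concentrates at $p=0$.

\subsection{A condensate requires $\mu=m_\pi$}

Small entropy production does not by itself exclude a narrow peak on top of a Bose distribution with $\mu<1$. A peak of width $\varepsilon$ reacts only with a shell of width $\varepsilon$, and can produce as little as $O(\varepsilon)$ entropy per unit time. We must show that it cannot keep narrowing.

\begin{lemma}\label{L6}
Let $(T_*,\mu_*)$ be a limit in Lemma \ref{L3}, and let $n_*=N-N(T_*,\mu_*)$. Then $(1-\mu_*)\,n_*=0$.
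\end{lemma}

\begin{proof}
Suppose $\mu_*<1$ and $n_*>0$. Put $\mu_1=(1+\mu_*)/2$ and $y_0=Y/8$. For a large constant $K$, define the number of pions in the peak outside rapidity $r$ by
\[
n_r(t)=\int_{r<y<y_0}(f-K)_+\,p^2dp .
\]
In this proof $n_{0}(t)$ denotes this function at $r=0$. It satisfies $n_0(t_n)\to n_*$.

\emph{Step 1: the peak keeps the bulk undersaturated.} By (\ref{mono}) and compactness, there is $\delta_1\in(0,n_*)$ such that, on $\cK$, the inequality $N(T,\mu)\le N(T_*,\mu_*)+2\delta_1$ implies $\mu\le\mu_1$.

For large $K$, the number carried by $\min(f_B,K)$ and $\min(g_B,K)$ is uniformly close to $N(T,\mu)$ on $\cK$. So, taking $\delta$ small and $R$ large, we have $N(T,\mu)\le N-n_0(t)+\delta_1$ at good times. Therefore $\mu\le\mu_1$ at all late good times at which
\begin{equation}\label{boot}
n_0(t)\ge n_*-\delta_1 .
\end{equation}

\emph{Step 2: the width of the peak is $O(D)$.} Choose $K'$ so that $f>K'$ implies $u-u_B\ge c$ whenever $\mu\le\mu_1$. Enlarge $K$ so that $1+K\ge e^C(1+K')$, with $C$ from (\ref{lip}). On $y<y_0$ define
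\[
d\nu=\kappa(f-K)_+\,dE,\qquad d\nu'=\kappa f\,1_{f>K'}\,dE,
\]
and let $\rho(t,y)$ and $\rho'(t,y)$ be the masses they give to $(y,y_0)$.

Consider a good time satisfying (\ref{boot}), and a slow pion with $f>K'$. Apply Lemma \ref{L4} with small $\theta$ to its partners and its $\sigma$ mesons, which lie in fixed compact ranges. It shows that $|w-uu'|\ge c$ on $I(E)$, except on a set of measure $CD$. If $y$ exceeds a suitable multiple of $D$, this set is at most half of $I(E)$. Then (\ref{D}) gives
\begin{equation}\label{narrow}
\int_{y>CD}y\,d\nu'\le CD .
\end{equation}
At times that are not good, (\ref{narrow}) holds trivially for large $C$. Combining it with $\int y\,d\nu'\le CN$, we get, at all late times satisfying (\ref{boot}),
\begin{equation}\label{small}
\int y^2d\nu'+\int_0^{y_0}\min(1,\rho')\,dy+\int_{y<y_0,\,f>K'}y\,dE\le CD .
\end{equation}

\emph{Step 3: an equation for the shell.} For $y\le y_0$ put
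\[
Z(t,y)=\int_{|\eta-Y/2|\le y}g\,dW-\int_{|y'-Y|\le y}f'\,dE',\qquad\zeta=\partial_yZ .
\]
By Lemma \ref{L5}, $|\zeta|\le C$. Since $Q=f(g-f')+g(1+f')$, Eqs.~(\ref{f}) and (\ref{small}) give
\begin{equation}\label{nr}
\dot n_r=\int_{y>r}Z\,d\nu+O(D)=\int_0^{y_0}\rho(t,\max(y,r))\,\zeta\,dy+O(D).
\end{equation}

To compute $\dot Z$, separate from $Q$ the term $(f(E_1)-K)_+(g-f')$, in which one pion has rapidity $y_1<y_0$. The rest of the collision integral is pointwise bounded on both shells. Indeed, in each product one factor is bounded by Lemma \ref{L5}, and the other is bounded or has an energy integral at most $CN$.

For the separated term, put $\bar y=\min(y,y_1)$. The partner energies entering $Z(y)$ form the interval $[\cosh(Y-\bar y),\cosh(Y+\bar y)]$. The $\sigma$ energies form the same interval shifted by $\cosh\bar y$, because
\[
M\cosh(Y/2\pm\bar y)=\cosh(Y\pm\bar y)+\cosh\bar y .
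\]
The reaction shifts energies by $\cosh y_1$, which differs from $\cosh\bar y$ by $O(y_1^2)$. The prefactors $1/(p'E')$ and $1/(PW)$ are constant up to $O(y_1)$ on these intervals, whose length is $O(y_1)$. Each of the two integrals in $Z$ therefore contributes a constant multiple of $Z(\bar y)$, up to $O(y_1^2)$.

Let $c_0$ be the sum of the two prefactors at the centre of the shells. Then
\[
\dot Z(y)=-c_0\int Z(\min(y,y_1))\,d\nu(y_1)+e(t,y)+\int_0^yO(1)\,dy',
\]
where $e(t,0)=0$ and, by (\ref{small}), $|e|\le CD$. Differentiate in $y$, and add and subtract the bounded function $\zeta$:
\begin{equation}\label{zeta}
\dot\zeta=-(1+c_0\rho)\,\zeta+\partial_ye+\mathcal R,\qquad|\mathcal R|\le C .
\end{equation}

\emph{Step 4: the flux towards smaller momenta is integrable.} Suppose (\ref{boot}) holds on $[t_1,t_2]$. Define
\[
\Theta(t,y)=\int_t^{t_2}\rho(\tau,\max(y,r))\exp\Big[-\int_t^\tau\big(1+c_0\rho(\tau',y)\big)d\tau'\Big]d\tau,
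\]
which solves $-\dot\Theta+(1+c_0\rho)\Theta=\rho(t,\max(y,r))$. Testing (\ref{zeta}) with $\Theta$ gives
\begin{equation}\label{dual}
\int_{t_1}^{t_2}\!\!\int\rho(t,\max(y,r))\,\zeta\,dy\,dt=\int\Theta\zeta\big|_{t_1}dy+\int_{t_1}^{t_2}\!\!\int\Theta\,(\partial_ye+\mathcal R)\,dy\,dt .
\end{equation}
We have $0\le\Theta\le1/c_0$ and $\Theta(t,y_0)=0$. Since $\rho$ is nonincreasing in $y$, $\Theta$ is nondecreasing for $y\le r$. For $y\ge r$ it is nonincreasing, because there
\[
c_0\Theta=1-\int_t^{t_2}e^{-\int_t^\tau(1+c_0\rho)}d\tau-e^{-\int_t^{t_2}(1+c_0\rho)} .
\]
Its total variation in $y$ is thus at most $2/c_0$. Integration by parts gives $|\int\Theta\,\partial_ye\,dy|\le CD$.

By (\ref{lip}) and the choice of $K$, $\rho(\tau,y)\le C\rho'(t,y)$ for $t\le\tau\le t+1$. Splitting the definition of $\Theta$ into unit time intervals, we find
\[
\Theta(t,y)\le C\sum_{k\ge0,\ t+k\le t_2}e^{-k}\min\big(1,\rho'(t+k,y)\big).
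\]
With (\ref{small}) this gives $\int_{t_1}^{t_2}\!\int\Theta\,dy\,dt\le C\int_{t_1}^\infty D\,dt$.

For the initial term, note that $\Theta(t_1,y)\le C\min(1,\rho'(t_1,y))+\Theta(t,y)$ for $t\in[t_1,t_1+1]$, where $\Theta=0$ after $t_2$. Average this over $t$. Equations (\ref{nr}) and (\ref{dual}) then yield
\begin{equation}\label{flux}
|n_r(t_2)-n_r(t_1)|\le C\Big(D(t_1)+\int_{t_1}^\infty D\,dt\Big),
\end{equation}
with $C$ independent of $r$, $t_1$ and $t_2$.

\emph{Step 5: contradiction.} Take $t_1=t_n$ so late that the right side of (\ref{flux}) is below $\delta_1/3$ and $n_0(t_1)>n_*-\delta_1/3$. Since $f(t_1)$ is bounded, we can fix $r>0$ with $n_r(t_1)>n_*-\delta_1/3$. By (\ref{flux}) and continuity, $n_r(t)>n_*-\delta_1>0$ for all later times, and (\ref{boot}) persists. But (\ref{narrow}) gives $n_r\le CD$ as soon as $CD<r$, and $\liminf D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
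By Lemma \ref{L6}, every limit in Lemma \ref{L3} solves (\ref{triple}), so all these limits coincide. For an arbitrary sequence $t_n\to\infty$, integrability of $D$ provides times $t_n'$ with $|t_n'-t_n|\to0$ and $D(t_n')\to0$. By (\ref{lip}), the two sequences have the same limit.

If $n_0>0$, then $\mu=1$ and $T<T_N$, so $S_\infty<S_c(T_N)$. If $n_0=0$, then $T\ge T_N$, and (\ref{mono}) gives $S_\infty\ge S_c(T_N)$. This proves the criterion. A state with $\mu=1$ has $S_\infty\le S_c(T_N)$, so (i) follows from Theorem \ref{T1}.

Finally, if $n_0=0$, the minimizing property of the state $(T_N,1)$ gives
\[
\cE\ge\cE(T,\mu)\ge\cE_c(T_N)+T_N\,[S_\infty-S_c(T_N)]\ge\cE_c(T_N).
\]
This proves (ii).
\end{proof}

\subsection{The LHC scenario}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $q=M-1$ and $b=\bar q^2/(2t_0)$. For the history (\ref{mass}), $d(q^2)/dt\le2b$. Hence $\ell\le\lambda/W^2$ with
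\[
\lambda=\sqrt{q^2+b/W}-q+b/(2W).
\]
Since $N(t_0)=3n_i$, Lemma \ref{L1} gives
\begin{equation}\label{yield}
|N(t)-3n_i|\le2\int_0^{q(t)}dq\int_0^\infty P^2dP\;h\,\frac{M\lambda}{W^4}.
\end{equation}

\emph{Below threshold, $q\le1$.} Here $d$ is constant, so $\dot h\le\Delta\sqrt{h^2-d^2}$. Since $W/W(t_0)\le M$, this gives $h\le(\frac12+g_0)\chi$, with $\chi=(M+M^{-1})/2$. Convexity of the exponential gives $g_0\le g_*/W(t_0)\le g_*M/W$, where $g_*=(e^{1/T_0}-1)^{-1}$.

The measures $MP^2dP/W^4$ and $M^2P^2dP/W^5$ have total masses $\pi/4$ and $1/3$. Their mean values of $1/W$ are $4/(3\pi M)$ and $3\pi/(16M)$. Since $\lambda$ is concave in $1/W$, we can apply Jensen's inequality to both. For $1\le M\le2$ we also have
\[
\sqrt{q^2+x/M}-q\le M^{-1/2}\big(\sqrt{q^2+x}-q\big),\qquad\chi\le M^{1/2}.
\]
This part of (\ref{yield}) is therefore at most $\frac\pi4F(\frac{4b}{3\pi})+\frac23g_*F(\frac{3\pi b}{16})$, where
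\[
F(x)=\tfrac12\big[\sqrt{1+x}-1+x\,{\rm arsinh}(x^{-1/2})\big]+\tfrac38x .
\]

\emph{Above threshold, $q>1$.} Here $\lambda\le bM/(2qW)$. The term $\frac12$ in $h$ contributes at most $(b/6)\ln\bar q$. With $N_{\max}=\sup_tN$, the term $g$ contributes at most
\[
N_{\max}\,\frac b2\int_2^\infty\frac{dM}{(M-1)M^3}=N_{\max}\,\frac b2\Big(\ln2-\frac58\Big).
\]
Altogether, for every coupling,
\begin{equation}\label{AB}
|N(t)-3n_i|\le A+BN_{\max},
\end{equation}
\[
A=\frac\pi4F\Big(\frac{4b}{3\pi}\Big)+\frac{2g_*}3F\Big(\frac{3\pi b}{16}\Big)+\frac b6\ln\bar q,\qquad B=\frac b2\Big(\ln2-\frac58\Big).
\]

\emph{Numbers.} For $m_\sigma(0)=550$ MeV we have $\bar q=2.929$, $t_0=6.385$, $b=0.672$ and $g_*=0.782$. This gives $A<0.67$ and $B<0.023$.

The number and entropy densities of a Bose gas of mass $m$ and chemical potential $\mu$ are
\[
m^2T\sum_{k\ge1}\frac{e^{k\mu/T}}kK_2\Big(\frac{km}T\Big),\qquad
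m^2\sum_{k\ge1}\frac{e^{k\mu/T}}k\Big[mK_3\Big(\frac{km}T\Big)-\mu K_2\Big(\frac{km}T\Big)\Big].
\]
At $T_0=17/14$ they give $3.43<n_i<3.44$ and $S(t_0)>27.9$. From (\ref{AB}) we obtain $N_{\max}<11.25$ and $|r_\pi-3|<0.28$. Also $S_{\rm fr}<5$, so Theorem \ref{T2} applies.

For $t_f\ge250$ fm/$c$ the final mass lies between $3.875$ and $55/14$. Both $N_c$ and $S_c$ decrease with the mass. At $T=0.99$ the series give
\[
N_c\ge N_c\big|_{M=55/14}\approx7.20+2\times2.18>11.4,\qquad
S_c\le S_c\big|_{M=3.875}\approx16.8+10.7<27.6,
\]
where the first term in each sum comes from the pions. Hence $T_N<0.99$ and $S_c(T_N)<27.6<S(t_0)$. Theorem \ref{T2}(i) completes the proof.
\end{proof}

The value $r_\pi=3$ arises without any inertial production, because each initial thermal $\sigma$ supplies two pions. Inertial production accounts for less than 9\% of the final yield. This agrees with the value $r_\pi=2.98$ found in Ref.~\cite{J}, but it changes the interpretation: the enhancement comes mainly from the $\sigma$ mesons already present in the chirally symmetric state. For $m_\sigma(0)=800$ MeV, Eq.~(\ref{AB}) gives $|r_\pi-3|<0.7$, which is too weak to decide whether a condensate forms.

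\section{Conclusion and outlook}

With regeneration retained, the approximate Bose spectrum of Ref.~\cite{J} becomes an exact asymptotic statement. Resonant rescattering alone thermalizes the pions and can build a condensate, but never in finite time. For the 550 MeV scenario, the entropy of the initial state is too high for condensation at any coupling.

The proof of (\ref{AB}) and the entropy comparison do not use the form of the pion collision term. They remain valid for solutions with an additional elastic $\pi\pi$ term that conserves number and obeys an $H$-theorem. Such a term therefore cannot lead to a condensed equilibrium in this scenario either. We have not proved existence or convergence for that enlarged system.

Two other questions remain open. First, Theorem \ref{T2} fixes $T$ and $\mu$ through $N$ and $S_\infty$. We have not excluded that some energy drifts to arbitrarily high momenta, where resonant collisions are rare. If none does, condition (ii) is also necessary for condensation. Second, a comparison with measured spectra requires isospin and the expansion of the fireball.

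\end{document}
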